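\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Exact Channel Synthesis and Multiterminal Exact Common Information for Gaussian Sources up to a Bounded Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu recently found the first-order rates of exact common information and exact channel synthesis for two correlated Gaussian variables. We strengthen both results. For every shared randomness rate, we show that the least communication needed for exact synthesis at blocklength $n$ is $nR+\theta\log n+O(1)$, where $R$ is the optimal rate. On the straight part of the boundary of the rate region, $\theta=1$. On the curved part, $\theta=1+\tau/2$, where $-\tau$ is the slope. Thus $\theta$ jumps from $1$ to $3/2$ where the two parts meet. For a class of Gaussian sources with $m$ terminals, which contains the equicorrelated and circulant sources, we find the exact common information in closed form and show that the redundancy is $\frac m2\log n+O(1)$. We also construct a Gaussian source for which all Gaussian auxiliary variables are strictly suboptimal. The converses apply Talagrand's inequality to measures on thin sets. The codes combine lattice Gaussians, Poisson codebooks and Gaussian integration by parts.
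\end{abstract}

\begin{IEEEkeywords}
Gaussian sources, Exact channel synthesis, Exact common information, Redundancy, Transport inequality
\end{IEEEkeywords}

\section{Introduction}

\subsection{Common information}

Suppose that $m$ terminals observe one discrete random variable $W$ and otherwise act independently. They wish to produce $n$ independent copies of $X=(X_1,\dots,X_m)\sim\pi$, with terminal $i$ producing $X_i^n$. Wyner \cite{Wyner} studied approximate generation. Kumar, Li, and El Gamal \cite{KLE} required the output law to be exactly $\pi^n:=\pi^{\otimes n}$. We call $W$ an \emph{exact code} if $X^n\sim\pi^n$ and $X_1^n,\dots,X_m^n$ are conditionally independent given $W$. Put
\[
G_n(\pi)=\inf\{H(W):W\text{ is an exact code}\},\qquad C_{\rm Exact}(\pi)=\lim_{n\to\infty}\frac{G_n(\pi)}n .
\]
Li and El Gamal \cite{LE17} proved that these quantities are finite for log-concave densities. For two terminals with finite alphabets, Yu and Tan \cite{YTa} expressed $C_{\rm Exact}$ through a functional involving a worst-case cross-entropy. Yu \cite{Yub} proved that this functional is additive, and noted that the resulting converse extends to Polish alphabets.

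\subsection{Distributed channel synthesis}

In channel synthesis, a sender observes $X^n\sim\pi_X^n$ and shares with a receiver a key $K$. The key is independent of $X^n$ and uniform on a set of size $L=\lceil e^{nR_0}\rceil$. The sender draws a discrete message $M$ from $P_{M|X^nK}$, and the receiver draws $Y^n$ from $P_{Y^n|MK}$. Define
\[
H_n(R_0)=\inf\{H(M|K):P_{X^nY^n}=\pi_{XY}^n\}.
\]
This is within one bit of the least expected length of a prefix-free message.

The tradeoff between $R_0$ and the communication rate was studied under total variation in \cite{Cuff,Bennett}, and for exact synthesis in \cite{YTb,Yub}. With an unlimited key, the communication exceeds $nI(X;Y)$ by $O(\log n)$ \cite{Harsha,LE18}, and the optimal coefficient of $\log n$ for nonsingular channels is $\frac12$ \cite{SW,FSW,Li26}. Those results do not cover a key of prescribed rate.

\subsection{The Gaussian setting}

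Let $\pi_\rho$ be the law of a standard Gaussian pair with correlation $\rho\in(0,1)$. For $\alpha\in(\rho^2,1)$ put
\[
\beta=\frac{\rho^2}\alpha,\quad g=\frac{\rho\sqrt{(1-\alpha)(1-\beta)}}{1-\rho^2},\quad
I(\alpha)=\frac12\log\frac1{1-\alpha},\quad S(\alpha)=\frac12\log\frac{1-\rho^2}{1-\beta}+g .
\]
Then $0<g\le\rho/(1+\rho)$, and differentiation gives
\begin{equation}\label{eq:tau}
I'(\alpha)=-\tau S'(\alpha),\qquad\text{where}\quad \frac1\tau=g+(1-g)\frac{\beta-\rho^2}{\alpha-\rho^2}.
\end{equation}
On $(\rho^2,\rho]$, the function $S$ therefore decreases from $\infty$ to
\[
R_{\rm c}=S(\rho)=\frac12\log(1+\rho)+\frac\rho{1+\rho}.
\]
We have $0<\tau<1$ for $\alpha<\rho$, and $\tau=1$ for $\alpha=\rho$.

Using Fathi's transport inequality \cite{Fathi}, Yu \cite{Yua} proved that the bounds of Yu and Tan \cite{YTa,YTb} are tight. In our notation, his results are
\begin{align}
C_{\rm Exact}(\pi_\rho)&=C_\rho:=\frac12\log\frac{1+\rho}{1-\rho}+\frac\rho{1+\rho},\label{eq:Yu1}\\
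\lim_{n\to\infty}\frac{H_n(R_0)}n&=\begin{cases}C_\rho-R_0,&0\le R_0\le R_{\rm c},\\ I(\alpha),&R_0=S(\alpha)>R_{\rm c}.\end{cases}\label{eq:Yu2}
\end{align}
The boundary of the rate region is thus a segment followed by a curve of slope $-\tau$.

\subsection{Main results}

We first extend \eqref{eq:Yu1} to many terminals. Let $\pi=\mathcal N(0,\Sigma)$ with $\Sigma\succ0$, $X_i\in\R^{d_i}$ and $d=\sum_id_i$. Write $J=\Sigma^{-1}$. Matrices are divided into blocks according to the terminals.

\begin{defn}
The source is \emph{balanced} if, after an invertible linear change of coordinates at each terminal, $J\preceq I$ and there are matrices $\Omega,V\succeq0$ with
\[
J\Omega=\Omega,\qquad JV=V,\qquad \Omega_{ii}=I,\qquad V_{ii}=J_{ii}\quad(1\le i\le m).
\]
\end{defn}

\begin{thm}\label{thm:CI}
Let $\pi$ be balanced, and suppose that no $X_i$ is independent of the remaining terminals. Then, in the coordinates above,
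\[
G_n(\pi)=\frac n2\bigl[\log\det\Sigma+\tr(I-\Sigma^{-1})\bigr]+\frac m2\log n+O(1).
\]
\end{thm}

\begin{rem}
Suppose the terminals are scalar and $\Sigma$ is invariant under a transitive permutation group. Scale $\Sigma$ so that its least eigenvalue is $1$. Both $J$ and the projection onto that eigenspace have constant diagonal, so multiples of the projection serve as $\Omega$ and $V$. In particular, $m$ variables with common correlation $\rho\in(0,1)$ have
\[
C_{\rm Exact}=\frac12\log\frac{1+(m-1)\rho}{1-\rho}+\frac{m\rho}{2(1+(m-1)\rho)}.
\]
Balance is preserved under independent products and under adding private coordinates. By the canonical correlation decomposition, every pair of Gaussian vectors is therefore balanced. For pairs, the first-order term also follows from \cite{Yua,Yub}.
\end{rem}

Our principal result refines \eqref{eq:Yu2} along the whole boundary.

\begin{thm}\label{thm:CS}
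For $\pi_\rho$ with $0<\rho<1$, and for every fixed $R_0\ge0$,
\[
H_n(R_0)=\begin{cases}n(C_\rho-R_0)+\log n+O(1),&0\le R_0\le R_{\rm c},\\[2pt]
nI(\alpha)+\bigl(1+\frac\tau2\bigr)\log n+O(1),&R_0=S(\alpha)>R_{\rm c},\end{cases}
\]
where $\tau$ is given by \eqref{eq:tau}.
\end{thm}

There is no term of order $\sqrt n$, although the key has fixed length and two rate constraints are active on the curve. The coefficient of $\log n$ equals $1$ at $R_{\rm c}$ and tends to $3/2$ as $R_0\downarrow R_{\rm c}$. As $R_0\to\infty$ it tends to $1$, twice the value for an unlimited key. The $O(1)$ term depends on $\rho$ and $R_0$.

The first-order rates above come from Gaussian auxiliary variables. For scalar terminals, the least value of the Yu--Tan functional over such variables is
\[
\Gamma_{\rm G}(\Sigma)=\inf_{\substack{\sigma_i>0\\ \diag(\sigma_i^2)\preceq\Sigma}}\ \max_{\Omega\succeq0,\ \Omega_{ii}=1}
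\Bigl\{\frac12\log\det\Sigma-\sum_i\log\sigma_i+\frac12\sum_{i\ne j}J_{ij}\Omega_{ij}\sigma_i\sigma_j\Bigr\}.
\]
For Wyner's common information, Gaussian auxiliaries are optimal for any number of terminals \cite[Theorem 25]{LCCV}. One might therefore expect $C_{\rm Exact}=\Gamma_{\rm G}$ without any balance assumption. This is false.

\begin{thm}\label{thm:NG}
There is a nondegenerate Gaussian source with finitely many scalar terminals for which $C_{\rm Exact}(\pi)<\Gamma_{\rm G}(\Sigma)$.
\end{thm}

We do not determine $C_{\rm Exact}$ for general unbalanced sources.

\emph{Conventions.} Logarithms are natural and $n$ is large. The positive constants $c,C$ may change from line to line, but depend neither on $n$ nor on the code. A point $x\in(\R^d)^n$ has letters $x^{(t)}\in\R^d$ and terminal components $x_i\in\R^{nd_i}$, and $d\times d$ matrices act letter by letter. A \emph{product measure} is a finite measure that factorizes over the terminals. We identify measures with their densities, and write $\gamma$ for the standard Gaussian law in any dimension.

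\section{Proof of Theorem \ref{thm:CI}}

The two directions proceed as follows:
\begin{align*}
\text{exact code}&\Longrightarrow\text{thin pieces}\Longrightarrow\text{deficit in Talagrand's inequality},\\
\text{mixture of thin pieces}&\Longrightarrow\text{Poisson codebook}\Longrightarrow\text{correction at bounded cost}.
\end{align*}
We state the tools in the generality needed for all three theorems.

\subsection{A Transport Bound for Product Measures}

For a random vector $U$ with $D(U\|\gamma)<\infty$, let
\[
\delta_\lambda(U)=D(U\|\gamma)-\frac\lambda2W_2^2(U,\gamma),
\]
where $W_2$ is the quadratic Wasserstein distance. Talagrand's inequality \cite{Tal} states that $\delta_1(U)\ge0$. Hence
\begin{equation}\label{eq:T2}
\delta_\lambda(U)\ge\tfrac12(1-\lambda)W_2^2(U,\gamma).
\end{equation}
The next lemma starts from the worst-case coupling argument of \cite{YTa,Yua}. See \cite{CW} for related multimarginal inequalities.

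\begin{lem}\label{lem:tr}
Let $\Lambda=\diag(\lambda_iI_{d_i})$ with $\lambda_i>0$. Suppose that $J\Omega=\Lambda\Omega$ for some $\Omega\succeq0$ with $\Omega_{ii}=I$. Fix $a\in(\R^d)^n$ and put
\[
T_i(u)=\ip{(Ja)_i}u+\tfrac12(\lambda_i-1)|u|^2.
\]
If $p>0$, $p\,\mu_1\otimes\dots\otimes\mu_m\le\pi^n$ and $a_i+U_i\sim\mu_i$, then
\[
\log\frac1p\ge\frac n2\log\det\Sigma+\frac12\ip a{Ja}+\sum_i\bigl[\E T_i(U_i)+\delta_{\lambda_i}(U_i)\bigr].
\]
\end{lem}
\begin{IEEEproof}
Each $\mu_i$ is dominated by a multiple of a Gaussian law, so all terms are finite. Averaging over products of small balls shows that $p\prod_i\mu_i(x_i)\le\pi^n(x)$ whenever each $x_i$ is a Lebesgue point of $\mu_i$. Thus, under every coupling of the $U_i$,
\[
\log\frac1p\ge-\sum_ih(U_i)+\frac n2\log\det(2\pi\Sigma)+\frac12\E\ip{a+U}{J(a+U)}.
\]
Let $Z$ have independent $\mathcal N(0,\Omega)$ letters. Then $Z_i\sim\gamma$ and $JZ=\Lambda Z$. Given $Z$, draw each $U_i$ from an optimal coupling with $Z_i$. Expanding $\ip{U-Z}{J(U-Z)}\ge0$ gives
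\[
\ip U{JU}\ge\sum_i\lambda_i\bigl(|U_i|^2-|U_i-Z_i|^2\bigr).
\]
Now use $D(U_i\|\gamma)=-h(U_i)+\frac{nd_i}2\log2\pi+\frac12\E|U_i|^2$.
\end{IEEEproof}

If we condition $\mu_i$ on a set of probability $q$, the hypothesis still holds with $pq$ in place of $p$. We shall condition on level sets of $T_i$, and the next lemma controls the loss.

\begin{lem}\label{lem:cell}
Let $s_1,\dots,s_k$ be linearly independent linear forms on $\R^k$, and let $c_1,\dots,c_k>0$ have sum $1$. Let $T$ be an integrable random vector in $\R^k$, and let $q$ be the law of $\lfloor T-\E T\rfloor\in\Z^k$. If real numbers $x_i$ satisfy $x_i\ge\log q(j)+s_i(j)$ for all $i,j$, then $\sum_ic_ix_i\ge-C$. The constant depends only on the forms and the weights. In particular, for $k=1$ some $j$ satisfies $\log q(j)+j\ge-C$.
\end{lem}
\begin{IEEEproof}
Put $y_i(j)=s_i(j)-x_i$ and $\bar y=\sum_ic_iy_i$. Then $q(j)\le e^{-\max_iy_i(j)}$, and $\bar y\ge0$ implies $\max_iy_i\ge c|y|$. The points $y(j)$ form a translate of a fixed lattice, so
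\[
\E_q\bar y\le\sum_j|y(j)|e^{-c|y(j)|}\le C.
\]
Since $|\E_qj|\le\sqrt k$, we also have $\E_q\bar y\ge-\sum_ic_ix_i-C$.
\end{IEEEproof}

\subsection{Talagrand's Inequality on Thin Sets}

\begin{lem}\label{lem:thin}
Fix $\lambda\in[0,1)$ and $b>0$, and let $D(U\|\gamma)<\infty$.
\begin{enumerate}
\item[(i)] If $U$ lies in a slab of width $\ell$, then $\delta_1(U)\ge\log(1/\ell)$.
\item[(ii)] If $U\in\R^n$, $|u_0|\le b\sqrt n$, and $|U-u_0|^2$ lies in an interval of length $b$, then $\delta_\lambda(U)\ge\frac12\log n-C$.
\item[(iii)] If, in addition to (ii), $U$ lies in a slab of width $b/\sqrt n$, then $\delta_\lambda(U)\ge\log n-C$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
(i) Write $U=(U',U'')$, where the scalar $U''$ is the coordinate normal to the slab. Then $h(U)\le h(U')+\log\ell$. Taking the last Gaussian coordinate independent of everything else gives $W_2^2(U,\gamma)\le W_2^2(U',\gamma)+\E (U'')^2+1$. Since $\log2\pi>1$,
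\begin{equation}\label{eq:slab}
\delta_{\lambda'}(U)\ge\delta_{\lambda'}(U')+\log(1/\ell),\qquad0\le\lambda'\le1.
\end{equation}
Take $\lambda'=1$ and apply Talagrand's inequality to $U'$.

(ii) Let the interval be $[\varrho,\varrho+b]$. If $\varrho<n/4$ or $\varrho>(b+2)^2n$, then $W_2(U,\gamma)\ge c\sqrt n$ and \eqref{eq:T2} suffices. Otherwise let $\tilde U=U+\xi(U-u_0)$, where $\xi$ is independent of $U$ and uniform on $[-n^{-1/2},n^{-1/2}]$. Then
\[
\E|\tilde U|^2-\E|U|^2=\E|\tilde U-U|^2\le C.
\]
The value $|\tilde U-u_0|$ determines $\xi$ to within $C/n$. Hence
\[
h(\tilde U)=h(U)+n\E\log(1+\xi)+I(\xi;\tilde U)\ge h(U)+\tfrac12\log n-C.
\]
Talagrand's inequality for $\tilde U$ now gives $D(U\|\gamma)\ge\frac12W_2^2(\tilde U,\gamma)+\frac12\log n-C$. Finally, because $\lambda<1$,
\[
\lambda W_2^2(U,\gamma)\le\lambda\bigl(W_2(\tilde U,\gamma)+C\bigr)^2\le W_2^2(\tilde U,\gamma)+C'.
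\]

(iii) If the slab is farther than $\sqrt n$ from the origin, then $W_2(U,\gamma)\ge|\E U|\ge\sqrt n$ and \eqref{eq:T2} suffices. Otherwise $(U''-u_0'')^2$ lies in an interval of bounded length. So (ii) applies to $U'$, and \eqref{eq:slab} completes the proof.
\end{IEEEproof}

\subsection{The Converse}

For an exact code $W$, put $a_w=\E[X^n|W=w]$ and
\[
A_w=\frac1n\sum_ta_w^{(t)}(a_w^{(t)})^{\mathsf T},\qquad B_w=\frac1n\sum_t\operatorname{Cov}(X^{(t)}|W=w).
\]
The matrix $B_w$ is block diagonal, and $A_W+B_W$ is the conditional mean of the sample second-moment matrix. Therefore
\begin{equation}\label{eq:AB}
\E(A_W+B_W)=\Sigma,\qquad\E\|A_W+B_W-\Sigma\|^2\le C/n.
\end{equation}
Fix a small $\epsilon>0$, and call $w$ \emph{regular} if $\|A_w-(\Sigma-I)\|\le\epsilon$.

\begin{lem}\label{lem:reg}
If $V\succeq0$ has invertible diagonal blocks and $JV=V$, then
\[
P(W\text{ is not regular})\le C\bigl(\E\tr(VA_W)+1/n\bigr).
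\]
\end{lem}
\begin{IEEEproof}
Suppose that $A,B\succeq0$, $B$ is block diagonal, $A+B=\Sigma$ and $\tr(VA)=0$. Then $VA=0$, so $V=V\Sigma=VB$. Comparing diagonal blocks gives $B=I$. By compactness, $w$ is regular whenever $\|A_w+B_w-\Sigma\|$ and $\tr(VA_w)$ are both below some $c>0$. Apply Markov's inequality and \eqref{eq:AB}.
\end{IEEEproof}

Apply Lemma \ref{lem:tr} with $\Lambda=I$, $p=P_W(w)$, $\mu_i=P_{X_i^n|W=w}$ and $a=a_w$. Here $\E T_i=0$, so every $w$ satisfies
\begin{equation}\label{eq:basic}
\log\frac1{P_W(w)}\ge\frac n2\log\det\Sigma+\frac n2\tr(JA_w).
\end{equation}

No diagonal block of $J(\Sigma-I)J=J(I-J)\succeq0$ vanishes. Otherwise a block column of $I-J$ would vanish, and that terminal would be independent of the others. For small $\epsilon$ and regular $w$, it follows that $|(Ja_w)_i|^2=n\tr(JA_wJ)_{ii}\ge cn$. Each set $\{\lfloor T_i\rfloor=j\}$ is then a slab of width at most $C/\sqrt n$.

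Condition each $\mu_i$ on the slab supplied by Lemma \ref{lem:cell}, and apply Lemma \ref{lem:tr} again with the same $a$. By Lemma \ref{lem:thin}(i), this adds $\frac m2\log n-C$ to the right side of \eqref{eq:basic} for regular $w$.

The matrix $J-V$ has zero diagonal blocks, so
\[
\E\tr((J-V)A_W)=\tr((J-V)\Sigma)=\tr(I-J).
\]
Averaging over $w$ gives
\[
H(W)\ge\frac n2\bigl[\log\det\Sigma+\tr(I-J)\bigr]+\frac n2\E\tr(VA_W)+\frac m2P(W\text{ is regular})\log n-C.
\]
Lemma \ref{lem:reg} now yields the lower bound in Theorem \ref{thm:CI}.

\subsection{Lattice Letters}\label{sec:lat}

A random codebook of the optimal size overshoots $\pi^n$ near its codewords. We confine these overshoots to a set that can be recognized from the first few letters.

Consider a centered jointly Gaussian single-letter model containing $X\sim\pi$ and a scalar $z$ with $\operatorname{Var}(z|X)>0$. Call the first $n_0=\lceil5\log_2n\rceil^3$ letters the \emph{head}, and the others the \emph{tail}. For $t\le n_0$, put $\eta_t=t^{-1/4}$ and replace the law of $z^{(t)}$ by the law on $\eta_t\Z$ with masses proportional to the density of $z$. Keep the conditional law of the other variables given $z^{(t)}$, and keep the letters independent. Denote the resulting law by $\PP$.

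Under $\PP$, the law of $X^n$ is $r\pi^n$, where
\[
r(x)=\prod_{t\le n_0}r_t(x^{(t)}),\qquad r_t(u)=\frac{\sum_{z\in\eta_t\Z}p(z|X=u)}{\sum_{z\in\eta_t\Z}p(z)}.
\]
As in lattice smoothing \cite{MR}, we use Poisson summation. The sum of the $\mathcal N(y,\sigma^2)$ density over $\eta\Z$, multiplied by $\eta$, equals
\[
1+2\sum_{j\ge1}e^{-2\pi^2\sigma^2j^2/\eta^2}\cos(2\pi jy/\eta).
\]
It follows that $|\log r_t|+|\nabla\log r_t|\le Ce^{-c\sqrt t}$, and so $c\le r\le C$. Differentiating in $\sigma$ shows that the variance of $z^{(t)}$ changes by $O(e^{-c\sqrt t})$. Each moment of a letter is bounded uniformly in $t$.

Given $X^n$, the tail of $z$ has density at most $C^n$. By the volume formula for balls, every ball $\mathcal B$ of radius $O(\sqrt{\log n})$ satisfies
\begin{equation}\label{eq:ball}
\PP(z_{\rm tail}\in\mathcal B\mid X^n)\le n^{-n/3}.
\end{equation}

Fix $s>0$ and a nonzero linear form $\zeta$ on $\R^d$. For $0\le k\le n_0$, put
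\[
b_k(x)=\exp\Bigl(-s\sum_{t\le k}\dist(\zeta(x^{(t)}),\eta_t\Z)^2\Bigr),\qquad h_k=2^{-\lceil k^{1/3}\rceil}.
\]
Partition $(\R^d)^n$ by the grid of mesh $h_k$ on the first $k$ letters, and let $P_k(x)$ be the cell containing $x$. These partitions are nested and their cells are product sets. Define
\[
\phi_k(x)=\Bigl(\sup_{P_k(x)}r+32d\sup_{P_k(x)}b_{n_0}\Bigr)^{-1},\qquad\phi=\phi_{n_0},\qquad\psi_k=\phi_k-\phi_{k-1}\ge0,
\]
with $\phi_{-1}=0$. Note that $\phi\le C$.

\begin{lem}\label{lem:phi}
Under $\PP$ we have $1-Cn^{-5}\le\E\phi\le1$ and $\E\psi_k^2\le Ch_k$. If $F$ is a fixed quadratic polynomial in the variables of one letter, with mean $\bar F$ in the Gaussian model, then
\[
\E\Bigl[\phi\sum_{t\le n}F^{(t)}\Bigr]=n\bar F+O(1).
\]
\end{lem}
\begin{IEEEproof}
On $P_k(x)$, the oscillation of $\log r$ is at most $Ch_k$. On the same cell $b_{n_0}\le b_k\le Cb_k(x)$, because $kh_k$ is bounded. Hence
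\[
1-Ch_k-Cb_k\le\phi_kr\le1.
\]
Under $\pi$, the variable $\dist(\zeta(X),\eta_t\Z)^2\le1$ has mean at least $c\eta_t^2$. So $\int b_k\,d\pi^n\le e^{-c\sqrt k}\le Ch_k$, and $1-Ch_k\le\E\phi_k\le1$. Since $h_{n_0}\le n^{-5}$ and $\psi_k\le C$, the first two claims follow.

The function $\psi_k$ depends only on the first $k$ letters. By independence and Cauchy--Schwarz,
\[
\Bigl|\E\Bigl[\phi\sum_t(F^{(t)}-\E F^{(t)})\Bigr]\Bigr|\le C\sum_k\sqrt{kh_k}\le C.
\]
Finally, $\sum_t\E F^{(t)}=n\bar F+O(1)$.
\end{IEEEproof}

\subsection{From Continuous Mixtures to Exact Codes}

We first show how to extract an exactly uniform key. The procedure is modeled on the greedy rejection sampler of \cite{Harsha}.

\begin{lem}\label{lem:hash}
Let $W$ be discrete, and suppose that $P(w|X=x)\le1/L$ for all $w,x$. Then one can generate from $(W,X)$ a variable $K$, uniform on $\{1,\dots,L\}$ and independent of $X$, such that $H(K|W)$ is at most an absolute constant.
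\end{lem}
\begin{IEEEproof}
Give each $w$ a list $k_1(w),k_2(w),\dots$ of bins, all entries being independent and uniform on $\{1,\dots,L\}$. Fix $x$. Each bin has capacity $1/L$, and $w$ starts with mass $P(w|x)$. In round $j$, the remaining mass $m_w$ of $w$ is offered to bin $k_j(w)$. Each bin accepts as much as it can, in a fixed order of the $w$.

Let $e_j$ be the total mass left after round $j$. It equals the total free capacity. In round $j+1$, a bin $k$ with free capacity $u\le1/L$ accepts at least
\[
u\Bigl(1-\prod_w\bigl(1-Lm_w1\{k_{j+1}(w)=k\}\bigr)\Bigr).
\]
The conditional mean of this quantity is at least $u(1-e^{-e_j})\ge ue_j/2$. Thus $\E e_{j+1}\le\E e_j-\frac12(\E e_j)^2$, and so $\E e_j\le2/(j+2)$.

Given $(W,X)$, choose a round $T$ with probability proportional to the mass of $W$ accepted in that round. Then $P(T>j)\le2/(j+2)$, so we can fix lists for which $\E\log T\le C$. Put $K=k_T(W)$. For almost every $x$ all bins fill up, so $K$ is uniform given $X$. Also $H(K|W)\le H(T)\le2\E\log T+1$.
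\end{IEEEproof}

A \emph{cube} is a cell of the grid of mesh $h=h_{n_0}\in[\frac12n^{-5},n^{-5}]$ in $\R^{nd}$.

\begin{prop}\label{prop:code}
Let $L\le e^{Cn}$ be a positive integer. Let $(\nu_\omega)$ be a measurable family of product measures, let $\mu$ be a $\sigma$-finite measure on the index set, and put $\QQ(d\omega,dx)=\mu(d\omega)\nu_\omega(dx)$. Assume that
\begin{enumerate}
\item[(a)] $\QQ_X\le(1+Cn^{-2})r\pi^n$, and $\QQ$ has mass at least $1-Cn^{-2}$;
\item[(b)] $\nu_\omega\le b_{n_0}\pi^n$ for every $\omega$;
\item[(c)] $\mu\{\omega:\nu_\omega(Q)>n^{-6}\pi^n(Q)\}\le n^{-n/4}$ for every cube $Q$;
\item[(d)] the marginal of each $\nu_\omega$ at terminal $1$ is at most $\pi_1^n/L$.
\end{enumerate}
Let $f>0$ satisfy $\int f\,d\mu\le C$. Then there are an exact code $W$ and a variable $K$ generated from $(W,X_1^n)$, uniform on $\{1,\dots,L\}$ and independent of $X_1^n$, such that
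\begin{equation}\label{eq:cost}
H(W,K)\le\int\phi(x)\log\frac1{f(\omega)}\,d\QQ+O(1).
\end{equation}
If $\nu_\omega\le n^{-6}\pi^n$ for all $\omega$, the same holds with $r$ and $\phi$ replaced by $1$, and with (b) and (c) omitted.
\end{prop}

\begin{IEEEproof}
\emph{Step 1: sampling.} As in \cite{LE18}, we use a Poisson codebook. Let $(\omega_w)$ be a Poisson process with intensity $\mu$, and put $\nu=\sum_w\nu_{\omega_w}$. For a cube $Q$, the ratio $\nu(Q)/\pi^n(Q)$ is a Poisson sum with bounded mean.

Bernstein's inequality says that a Poisson sum with mean $v$ and terms in $[0,u]$ deviates from $v$ by more than $t$ with probability at most $2e^{-t^2/(2u(v+t))}$. So the sum of the terms of size at most $n^{-6}$ is within $n^{-2}$ of its mean, except with probability $2e^{-cn^2}$. By (c), there are fewer than $32d$ larger terms, except with probability $n^{-8dn}$. By (b), each of them is at most $\sup_Qb_{n_0}\le1$.

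The box $[-n,n]^{nd}$ contains at most $n^{7dn}$ cubes. Hence, with probability at least $1-e^{-n}$, all of them satisfy
\[
\QQ_X(Q)-2n^{-2}\pi^n(Q)\le\nu(Q)\le\Bigl(\sup_Qr+32d\sup_Qb_{n_0}+Cn^{-2}\Bigr)\pi^n(Q).
\]
The function $\phi$ is constant on cubes, and (a) puts $\QQ_X$ within $O(n^{-2})$ of $r\pi^n$ in total variation. On this event, Lemma \ref{lem:phi} and the definition of $\phi$ give
\begin{equation}\label{eq:good}
(\phi\nu)(Q)\le(1+Cn^{-2})\pi^n(Q)\ \text{ for $Q$ in the box},\qquad(\phi\nu)(\text{box})\ge1-Cn^{-2}.
\end{equation}

\emph{Step 2: entropy.} The measure $\phi\nu$ is the sum of the product measures $\psi_k1_P\nu_{\omega_w}$, where $P$ runs over the cells of the $k$th partition. Each of these pieces has mass $p\le1$, since $\phi b_{n_0}\le1$. Let $\mathcal H\ge0$ be the sum of $p\log(e/p)$ over the pieces. We use the inequality
\begin{equation}\label{eq:gibbs}
p\log(e/p)\le p\log(1/y)+y,\qquad y>0,
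\end{equation}
with $y=f(\omega_w)2^{-k}\pi^n(P)$. Averaging over the codebook gives
\[
\E\mathcal H\le\int\phi\log\frac1f\,d\QQ+\sum_k\int\psi_k\log\frac{2^k}{\pi^n(P_k(x))}\,d\QQ_X+2\int f\,d\mu.
\]
The logarithm in the middle term has $L^2$ norm $O((k+1)^2)$. By Lemma \ref{lem:phi} and Cauchy--Schwarz, that term is bounded. Fix a codebook satisfying \eqref{eq:good} and $\mathcal H\le\E\mathcal H/(1-e^{-n})$. We may assume that $\E\mathcal H\le n^2$. Otherwise the result follows by taking an exact code of entropy $O(n)$ \cite{LE17} and an independent $K$. So $\mathcal H$ is at most the right side of \eqref{eq:cost}.

\emph{Step 3: exactness.} Restrict each piece to the box, average it over each cube, and multiply it by $1-C'n^{-2}$. The pieces remain product measures. The sum $\mathcal H$ does not increase, since $p\log(e/p)$ is increasing on $[0,1]$. On a cube in the box, $\log\pi^n$ oscillates by $O(n^{-3})$. So for large $C'$ the total density $\pi_{(-1)}$ of the pieces is at most $\pi^n$.

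We fill the remainder with dyadic cubes, following the ideas of \cite{LE17,YTa}. For $j\ge0$, let $\pi_{(j)}$ equal the infimum of $\pi^n$ on each cell of the grid of mesh $2^{-j}h$. Then $\pi_{(-1)}\le\pi_{(0)}\le\cdots$, and the limit is $\pi^n$. From \eqref{eq:good} and $|\nabla\log\pi^n(x)|\le C|x|$, we get
\[
\int(\pi^n-\pi_{(j)})\le C2^{-j}n^{-2},\qquad j\ge-1.
\]
The restriction of $\pi_{(j)}-\pi_{(j-1)}$ to a cell $Q$ of the $j$th grid is constant, and hence a product measure. Apply \eqref{eq:gibbs} to it with $y=2^{-j}\pi^n(Q)$. On $Q$ we have $\log(1/y)\le C(nj+n\log n+|x|^2)$. Using Cauchy--Schwarz for the term $|x|^2$, the new pieces add entropy at most
\[
2+C\sum_{j\ge0}\bigl[2^{-j}n^{-1}(j+\log n)+2^{-j/2}\bigr]=O(1).
\]
The old and new pieces together form an exact code.

\emph{Step 4: the key.} By (d), each averaged piece has first marginal at most $C\pi_1^n/L$. Split each of these into $\lceil C\rceil$ equal parts, and split each new piece into $L$ equal parts. This adds entropy $O(1+n^{-2}\log L)$ and ensures that $P(w|x_1)\le1/L$. Lemma \ref{lem:hash} gives \eqref{eq:cost}.

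For the last assertion, Step 1 has no large terms, and in Step 2 we take the $\nu_{\omega_w}$ themselves as the pieces.
\end{IEEEproof}

\subsection{Achievability}\label{sec:ach}

Write $X=A+U$, where $A\sim\mathcal N(0,\Sigma-I)$ and $U\sim\gamma$ are independent. Let $e$ be a unit eigenvector of $J$ with eigenvalue $1-2s<1$. Use Section \ref{sec:lat} with $z=\ip eA$ and $\zeta=\ip e\cdot$. For blocks $x=a+u$,
\begin{equation}\label{eq:LR}
\log\frac{\gamma(u)}{\pi^n(x)}=\frac n2\log\det\Sigma+\frac12\ip a{Ja}+\ip{Ja}u-\frac12\ip u{(I-J)u}.
\end{equation}
The last term is at most $-s\sum_t(\zeta(x^{(t)})-z^{(t)})^2$.

For $\omega=(a,k)$ with $k\in\Z^m$, define
\begin{align*}
p_\omega&=\exp\Bigl(-\frac n2\log\det\Sigma-\frac12\ip a{Ja}-\sum_ik_i\Bigr),\\
\nu_\omega(x)&=p_\omega\,\gamma(x-a)\prod_i1\bigl\{\lceil\ip{(Ja)_i}{x_i-a_i}\rceil=k_i\bigr\}.
\end{align*}
Let $\mu$ be $p_\omega^{-1}\PP_{A^n}(da)$ times counting measure. Then $\QQ$ is the law of $(A^n,k,X^n)$ under $\PP$, so (a) holds. By \eqref{eq:LR}, (b) holds, and hence so does (d) with $L=1$.

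If $\nu_\omega(Q)>n^{-6}\pi^n(Q)$, then \eqref{eq:LR} forces $z_{\rm tail}$ into a ball of radius $O(\sqrt{\log n})$ determined by $Q$. By Markov's inequality and \eqref{eq:ball}, these $\omega$ have $\mu$-measure at most $Cn^{6-n/3}$. This proves (c).

Put $\varpi(y)=n^{-1/2}e^{-|y|/\sqrt n}$ and $f(\omega)=p_\omega\prod_i\varpi(k_i)$. Then $\int f\,d\mu\le3^m$, and
\[
\log\frac1f\le\sum_tF^{(t)}+\frac m2\log n+m+\sum_i\frac{|k_i|}{\sqrt n},\qquad F=\frac12\log\det\Sigma+\frac12\ip A{JA}+\ip{JA}U.
\]
Here $\E|k_i|=O(\sqrt n)$ and $\bar F=\frac12[\log\det\Sigma+\tr(I-J)]$. Lemma \ref{lem:phi} and Proposition \ref{prop:code} complete the proof of Theorem \ref{thm:CI}.

\section{Proof of Theorem \ref{thm:CS}}

\subsection{The Converse}

For any synthesis code, $W=(M,K)$ is an exact code and $H(W)=H(M|K)+\log L$. Theorem \ref{thm:CI} therefore gives the converse for $R_0\le R_{\rm c}$.

Let $R_0=S(\alpha)$ with $\alpha<\rho$. Use the coordinates $X_1=X/\sqrt{1-\alpha}$ and $X_2=Y/\sqrt{1-\beta}$, and put $\kappa=\sqrt{(\beta-\rho^2)/(\alpha-\rho^2)}>1$. Then
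\[
J=\begin{pmatrix}1-g/\kappa&-g\\-g&1-g\kappa\end{pmatrix},\qquad\frac12\log\det\Sigma+g=I(\alpha)+S(\alpha).
\]
Lemma \ref{lem:tr} applies with $\Omega=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ and $\lambda_i=J_{ii}+g$. We have
\begin{equation}\label{eq:lam}
0<\lambda_2<1<\lambda_1<1/\tau,
\end{equation}
where the last inequality follows from $1/\tau-\lambda_1=(\kappa-1)(\det J+\kappa-g)>0$. The vector $e=(\kappa,-1)^{\mathsf T}$ satisfies $Je=e$. So Lemma \ref{lem:reg} applies with $V=\tau(1-g)ee^{\mathsf T}$.

Fix $w$, and take $p=P_W(w)$, $\mu_i=P_{X_i^n|W=w}$ and $a=a_w$. Since $K$ is independent of $X_1^n$, we also have $Lp\,\mu_1\le\pi_1^n$. Hence
\begin{equation}\label{eq:marg}
\log\frac1{Lp}\ge D(\mu_1\|\pi_1^n)=nI(\alpha)+\frac{1-\alpha}2|a_1|^2+\E T_0(U_1)+\delta_0(U_1),
\end{equation}
where $T_0(u)=(1-\alpha)\ip{a_1}u-\frac\alpha2|u|^2$. Define the excesses
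\begin{align*}
x_0(w)&=\log\frac1{Lp}-nI(\alpha)-\frac{1-\alpha}2|a_1|^2-\E T_0(U_1),\\
x_1(w)&=\log\frac1p-\frac n2\log\det\Sigma-\frac12\ip a{Ja}-\E T_1(U_1)-\E T_2(U_2),
\end{align*}
and put $x_\sigma=(1-\sigma)x_0+\sigma x_1$.

Let $y_i=1-\E(B_W)_{ii}$. Averaging over $W$ and using \eqref{eq:AB}, we obtain
\begin{align*}
H(M|K)&=nI(\alpha)+\tfrac n2y_1+\E x_0(W),\\
H(W)&=n\bigl(I(\alpha)+S(\alpha)\bigr)+\tfrac n2(1-g)(y_1+y_2)+\E x_1(W).
\end{align*}
We have $1-\tau g=\tau(1-g)\kappa^2$ and $\E\ip e{A_We}=\kappa^2y_1+y_2$. Combining the two identities with weights $1-\tau$ and $\tau$ gives
\begin{equation}\label{eq:lag}
H(M|K)=nI(\alpha)+\frac n2\E\tr(VA_W)+\E x_\tau(W)+O(1).
\end{equation}
By Lemma \ref{lem:tr}, \eqref{eq:marg}, \eqref{eq:lam} and \eqref{eq:T2}, every $w$ satisfies
\[
x_\tau(w)\ge\delta_{\tau\lambda_1}(U_1)+\tau\delta_{\lambda_2}(U_2)\ge0.
\]
In view of \eqref{eq:lag} and Lemma \ref{lem:reg}, the next lemma completes the converse.

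\begin{lem}
For small enough $\epsilon$, every regular $w$ satisfies $x_\tau(w)\ge(1+\frac\tau2)\log n-C$.
\end{lem}
\begin{IEEEproof}
Regularity gives $|a|\le C\sqrt n$, $|a_1|\ge c\sqrt n$ and $|a_2-\kappa a_1|\le C\sqrt{\epsilon n}$. The quadratic parts of $T_0$ and $T_2$ are nonzero. Confining either function to a unit interval therefore confines its argument to a shell of the kind in Lemma \ref{lem:thin}(ii). Moreover, $\alpha T_1+(\lambda_1-1)T_0$ is linear, with gradient
\[
\bigl[\alpha\det J+(\lambda_1-1)(1-\alpha)\bigr]a_1-\alpha g(a_2-\kappa a_1).
\]
This vector has length at least $c\sqrt n$. Confining both $T_0$ and $T_1$ to unit intervals thus gives the setting of Lemma \ref{lem:thin}(iii).

Condition $\mu_2$ on the level set of $\lfloor T_2-\E T_2\rfloor$ supplied by Lemma \ref{lem:cell}. Let $q$ be the law of $(\lfloor T_0-\E T_0\rfloor,\lfloor T_1-\E T_1\rfloor)$. For $j=(j_0,j_1)$ with $q(j)>0$, let $U^j$ be $U_1$ conditioned on the value $j$. Apply \eqref{eq:marg} and Lemma \ref{lem:tr} to the conditioned laws, keeping $a$ fixed. Together with Lemma \ref{lem:thin}(ii) at terminal $2$, they give
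\begin{align*}
x_0&\ge\log q(j)+j_0+\delta_0(U^j),\\
x_1&\ge\log q(j)+j_1+\delta_{\lambda_1}(U^j)+\tfrac12\log n-C.
\end{align*}
For each fixed $\sigma\in[0,1/\lambda_1)$, Lemma \ref{lem:thin}(iii) bounds $\delta_{\sigma\lambda_1}(U^j)$ from below. Hence
\[
x_\sigma-\Bigl(1+\frac\sigma2\Bigr)\log n+C\ge\log q(j)+(1-\sigma)j_0+\sigma j_1\qquad\text{for all }j.
\]
Use this with $\sigma=0$ and with one $\sigma\in(\tau,1/\lambda_1)$. The two linear forms in $j$ are independent, and $\tau$ is a proper convex combination of the two values of $\sigma$. Lemma \ref{lem:cell} with $k=2$ gives the claim.
\end{IEEEproof}

\subsection{Aligning the Two Rate Constraints}

For achievability, fix $\alpha\in(\rho^2,\rho]$ and abbreviate $I=I(\alpha)$, $S=S(\alpha)$. Put
\[
(\ell,\theta)=(1,1+\tau/2)\quad\text{if }\alpha<\rho,\qquad(\ell,\theta)=(\sqrt n,1)\quad\text{if }\alpha=\rho.
\]
We shall construct a family satisfying the hypotheses of Proposition \ref{prop:code} for every $L\le\lceil e^{nS}\rceil$, with
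\begin{equation}\label{eq:goal}
\int\phi\log\frac1f\,d\QQ\le n(I+S)+\theta\log n+O(1).
\end{equation}
This suffices. Indeed, take $M=W$, with encoder $P_{W|X^nK}$ and decoder $P_{Y^n|W}$. Then $H(M|K)=H(W,K)-\log L$. The choice $\alpha=\rho$ covers every $R_0\le R_{\rm c}$, since then $I+S=C_\rho$.

For a fixed Gaussian auxiliary, the amount of key that a codeword can use fluctuates on the scale $\sqrt n$. We remove this fluctuation by letting $\alpha$ vary with the codeword.

Rescale the source so that $\pi(x,y)\propto\exp(-\frac12x^2-\frac12y^2+\rho xy)$. Let $z=px+qy+N$, where $p,q>0$, $pq=\rho$, and $N\sim\gamma$ is independent of $(x,y)$. Given $z$, the variables $x$ and $y$ are independent, with laws
\[
\mathcal N\Bigl(\frac{pz}{1+p^2},\frac1{1+p^2}\Bigr),\qquad\mathcal N\Bigl(\frac{qz}{1+q^2},\frac1{1+q^2}\Bigr).
\]
Take $p=p_0e^{-v}$ and $q=\rho/p$, with $|v|\le v_0:=n^{-1/4}$. Choose $p_0$ so that $\alpha_v=(p^2+\rho^2)/(1+p^2)$ equals $\alpha$ at $v=0$. Then $\dot S:=\frac d{dv}S(\alpha_v)|_{v=0}>0$.

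Let $\bar x,\bar y$ be the standardized residuals of $x,y$ given $z$, and let $g_v=\rho/\sqrt{(1+p^2)(1+q^2)}$. Comparing the coefficients of $xy$ shows that
\begin{equation}\label{eq:split}
\log\frac{P_v(y|z)}{\pi(y|x)}=d_{1,v}(z,x)+d_{2,v}(z,y)-\frac{g_v}2(\bar x+\bar y)^2,
\end{equation}
where each $d_{i,v}$ is a constant plus a quadratic form, with coefficients smooth in $v$. The mean of $d_{1,v}+d_{2,v}$ is $\frac12\log(1+q^2)+g_v=S(\alpha_v)$. The mean of $\log(P_v(x|z)/\pi_X(x))$ is $I(\alpha_v)$. We normalize $d_{2,0}$ to have mean zero. The last term of \eqref{eq:split} has the form $-s_v(z-\zeta_v(x,y))^2$, with $s_v>0$ and a nonzero linear form $\zeta_v$.

Apply Section \ref{sec:lat} to the model $v=0$, with $s=s_0$ and $\zeta=\zeta_0$. From now on $x,y,z$ denote blocks. Head letters always use $v=0$. On the tail, set $z=px+qy+N$ with the same $(x,y,N)$ for every $v$. Write $\PP_v$ for the resulting law of $(z,x,y)$, and $P_v(\cdot|z)$ for the conditional laws of the blocks. Define
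\[
\imath=\log\frac{P_v(x|z)}{\pi_X^n(x)},\qquad\Delta_1=\sum_td_1^{(t)}-nS,\qquad\Delta_2=\sum_td_2^{(t)},\qquad\Delta=\Delta_1+\Delta_2.
\]
By \eqref{eq:split},
\begin{equation}\label{eq:LR2}
\frac{P_v(x|z)P_v(y|z)}{\pi^n(x,y)}\le b_{n_0}(x,y)\exp\Bigl(nS+\imath+\Delta-s_v\sum_{t>n_0}\bigl(z^{(t)}-\zeta_v(x^{(t)},y^{(t)})\bigr)^2\Bigr).
\end{equation}

In the rest of this section, norms, inner products and gradients refer to the tail only. A dot denotes the derivative in $v$ with $(x,y,N)$ fixed. We have $\nabla_z\Delta=a_1x+a_2y+a_3z$ for scalars $a_i$ that are smooth in $v$. Put
\[
\xi=a_2y-a_1x,\qquad\Psi=\dot\Delta-\ip N\xi,\qquad\Theta=\ip\xi{\nabla_z\Delta}.
\]
Express these quantities in terms of $(z,x,y)$, using
\[
\dot\Delta=\partial_v\Delta+\ip{qy-px}{\nabla_z\Delta},\qquad N=z-px-qy.
\]
The coefficient of $\ip xy$ is $qa_1-pa_2$ in both $\dot\Delta$ and $\ip N\xi$, and it is zero in $\Theta$. Consequently
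\begin{equation}\label{eq:local}
\Psi=\Psi_1(z,x)+\Psi_2(z,y),\qquad\Theta=\Theta_1(z,x)+\Theta_2(z,y).
\end{equation}
Each summand is a linear combination, with coefficients smooth in $v$, of $n-n_0$ and the five statistics
\begin{equation}\label{eq:five}
|z|^2,\quad|x|^2,\quad\ip zx,\quad|y|^2,\quad\ip zy.
\end{equation}
At $v=0$ we have $\E\Psi=(n-n_0)\dot S$.

Let $\mathcal I=[-\frac12\log n,-\frac12\log n+\ell]$. Let $\varphi$ be the probability density proportional to $e^{-\varepsilon\dist(\cdot,\mathcal I)}$, where $\varepsilon>0$ is a small constant. Then $\varphi\le1/\ell$ and $|\varphi'|\le\varepsilon\varphi$ almost everywhere. Let $\chi$ be the distribution function with $\chi'(u)=\int_0^1\varphi(u+u')\,du'$. Define the weight
\begin{equation}\label{eq:F}
F_v=\chi'(\Delta)\Psi+\chi''(\Delta)\Theta=\int_{\Delta_2}^{\Delta_2+1}\bigl[\varphi(\Delta_1+\sigma)\Psi+\varphi'(\Delta_1+\sigma)\Theta\bigr]d\sigma.
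\end{equation}
Gaussian integration by parts in $N$ gives $\E_N[\chi'(\Delta)\ip N\xi]=\E_N[\chi''(\Delta)\Theta]$. Hence $\E_NF_v=\frac d{dv}\E_N\chi(\Delta)$. For every $(x,y)$ and every head of $z$, we therefore have
\begin{equation}\label{eq:stein}
\int_{-v_0}^{v_0}\E_NF_v\,dv=\E_N\bigl[\chi(\Delta(v_0))-\chi(\Delta(-v_0))\bigr]\le1.
\end{equation}

We next split the weight into nonnegative products. Let $\mathcal T$ be the event that the statistics \eqref{eq:five} are within $n^{0.9}$ of their means at $v=0$. Given $z$, this is a product set. On $\mathcal T$, each $\Psi_i/n$ is a constant plus $o(1)$, the two constants add up to $\dot S$, and $\Theta_i=O(n)$. By \eqref{eq:local}, for small $\varepsilon$ the bracket in \eqref{eq:F} equals
\begin{equation}\label{eq:eight}
n\dot S\varphi\Bigl(1+\frac14\sum_{i=1}^4u_iu_i'\Bigr)=\frac{n\dot S\varphi}8\sum_{i=1}^4\sum_\pm(1\pm u_i)(1\pm u_i')
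\end{equation}
on $\mathcal T$. Here $\varphi=\varphi(\Delta_1+\sigma)$, and for fixed $(v,z,\sigma)$ the functions $u_i(x)$ and $u_i'(y)$ take values in $[-1,1]$. Write \eqref{eq:eight} as $\frac n\ell\sum_{i=1}^8E_i$. Each $E_i$ is a product function with $0\le E_i\le C$. The same estimates show that $F_v\ge0$ whenever the statistics \eqref{eq:five} are within $O(n^{0.95})$ of their means.

Let $\omega=(v,z,\sigma,k,j,i)$, where $|v|\le v_0$, $\sigma\in\R$, $k\in\Z$, $j\in\Z_{\ge0}$ and $1\le i\le8$. Let $\mathcal A_\omega$ be the product set on which $\mathcal T$ holds and
\[
\lceil\imath+\Delta_1\rceil=k,\qquad\lceil\dist(\Delta_1+\sigma,\mathcal I)\rceil=j,\qquad\sigma-1\le\Delta_2\le\sigma.
\]
With a small constant $c_0>0$, define
\begin{gather*}
p_\omega=c_0e^{-nS-k-\sigma-j},\qquad\nu_\omega=p_\omega P_v(x|z)P_v(y|z)E_i1_{\mathcal A_\omega},\\
\mu(d\omega)=\frac n{\ell p_\omega}\,dv\,\PP_v(dz)\,d\sigma,
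\end{gather*}
with counting measure in $(k,j,i)$. By \eqref{eq:F}, the marginal of $\QQ$ on $(v,z,x,y)$ is $1_{\mathcal T}F_v\,dv\,d\PP_v$. Note that $0\le1_{\mathcal T}F_v\le Cn$.

\subsection{Verification of the Hypotheses}

\emph{Conditions (b) and (c).} On $\mathcal A_\omega$ we have $\imath+\Delta\le k+\sigma$, so \eqref{eq:LR2} gives (b). If $\nu_\omega(Q)>n^{-6}\pi^n(Q)$, then $z_{\rm tail}$ lies in a ball of radius $O(\sqrt{\log n})$ determined by $(Q,v)$. The bound \eqref{eq:ball} holds under every $\PP_v$. As in Section \ref{sec:ach}, these $\omega$ have $\mu$-measure at most $Cn^{7-n/3}$.

\emph{Condition (d).} We may assume that $|z|^2\ge cn$, since otherwise $\nu_\omega=0$. Given $z$, the tail part of $\Delta_2$ is a constant plus $a|\bar y|^2+a'\ip z{\bar y}$, where $\bar y\sim\gamma$ and $|a|\le C$. From \eqref{eq:split},
\[
a'=\frac{q(1-\rho^2)}{(1+p^2)(1+q^2)^{3/2}}\ge c.
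\]
The conditional characteristic function of $\Delta_2$ at $u\in[-1,1]$ therefore has modulus at most
\[
\exp\Bigl(-\frac{a'^2|z|^2u^2}{2+8a^2u^2}\Bigr)\le e^{-cnu^2}.
\]
Esseen's inequality \cite{Esseen} bounds the probability of any unit interval by an absolute constant times the integral of this modulus over $[-1,1]$. So $P_v(\sigma-1\le\Delta_2\le\sigma\mid z)\le C/\sqrt n$.

On $\mathcal A_\omega$ we also have
\[
\imath-k-\sigma-j\le-(\Delta_1+\sigma)-j\le\tfrac12\log n.
\]
The $x$-marginal of $\nu_\omega$ is thus at most $Cc_0e^{-nS}\pi_X^n$. This gives (d) for small $c_0$.

\emph{The upper bound in (a).} Fix $(x,y)$ and the head of $z$. It is enough to show that $\int\E_N[1_{\mathcal T}F_v]\,dv\le1+n^{-2}$. We may assume that $|x|^2$ and $|y|^2$ are within $n^{0.9}$ of their means, since otherwise $\mathcal T$ fails.

Suppose first that $\ip xy$ is within $n^{0.95}$ of its mean. For each $v$, except with probability $e^{-\sqrt n}$ over $N$, the statistics \eqref{eq:five} are within $O(n^{0.95})$ of their means, and then $F_v\ge0$. Also $\E_NF_v^2\le Cn^2$. Hence $\E_N[1_{\mathcal T}F_v]\le\E_NF_v+n^{-3}$, and \eqref{eq:stein} applies.

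In the remaining case, $\mathcal T$ forces
\[
|\ip Nx|=\bigl|\ip zx-p|x|^2-q\ip xy\bigr|\ge cn^{0.95}.
\]
This has probability at most $e^{-\sqrt n}$, so the integral is $o(1)$.

\emph{The mass in (a).} Let $Z'$ be the sum of the absolute deviations from their means of the six inner products among $x,y,N$. Put
\[
Z=1+n^{-1/2}\Bigl(Z'+\sum_{t\le n_0}\bigl[1+(x^{(t)})^2+(y^{(t)})^2+(z^{(t)})^2\bigr]\Bigr).
\]
Every moment of $Z$ is bounded uniformly in $n$. Let $\mathcal G=\{Z\le n^{1/8}\}$. For a quantity bounded by a fixed polynomial in $n$ and $Z$, the contribution of $\mathcal G^{\rm c}$ to its mean is $O(n^{-10})$.

On $\mathcal G$, for all $|v|\le v_0$, the event $\mathcal T$ holds and
\begin{equation}\label{eq:onG}
\dot\Delta=n(\dot S+o(1)),\qquad|\Delta(0)|+|\ip N\xi|\le C\sqrt nZ,\qquad|\ddot\Delta|+|\Theta|+|\dot\Theta|\le Cn.
\end{equation}
In particular $\pm\Delta(\pm v_0)\ge cn^{3/4}$, so $\chi(\Delta(v_0))-\chi(\Delta(-v_0))=1-O(n^{-10})$. Put $\Xi=\int_{-v_0}^{v_0}1_{\mathcal T}F_v\,dv$. By the equality in \eqref{eq:stein}, the mass of $\QQ$ is $\E\Xi=1+O(n^{-10})$.

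\subsection{Evaluation of the Cost}

We first sharpen the last estimate to
\begin{equation}\label{eq:Xi}
|\Xi-1|\le CZ/\sqrt n\qquad\text{on }\mathcal G.
\end{equation}
On $\mathcal G$ we have
\[
\Xi=\int\chi'(\Delta)\dot\Delta\,dv-\int\chi'(\Delta)\ip N\xi\,dv+\int\chi''(\Delta)\Theta\,dv.
\]
The first integral is $1-O(n^{-10})$. By \eqref{eq:onG}, $\int\chi'(\Delta)\,dv\le C/n$, so the second is $O(Z/\sqrt n)$. Integration by parts in $v$ turns the third into $-\int\chi'(\Delta)\frac d{dv}(\Theta/\dot\Delta)\,dv+O(n^{-10})$, which is $O(1/n)$. This proves \eqref{eq:Xi}.

With $\varpi$ as in Section \ref{sec:ach}, choose
\[
f(\omega)=\ell\,p_\omega\,\varpi(nv)\,\varpi(\sigma)\,\varpi(k-nI)\,e^{-j}.
\]
Then $\int f\,d\mu\le C$. Put $\mathcal L=\imath+\tau\Delta$. On $\mathcal A_\omega$ we have $k+\sigma\le\mathcal L+(1-\tau)\Delta+2$. If $\alpha<\rho$, then $\Delta\le-\frac12\log n+1+j$. If $\alpha=\rho$, then $\tau=1$. In both cases
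\[
\log\frac{n^{3/2}}\ell-\frac{1-\tau}2\log n=\theta\log n,
\]
and so
\begin{equation}\label{eq:f}
\log\frac1f\le nS+\mathcal L(v)+\theta\log n+3j+\frac{n|v|+|\sigma|+|k-nI|}{\sqrt n}+C.
\end{equation}

We now work on $\mathcal G$. Since $|\Delta(v)|\le C\sqrt n+j$, the bounds \eqref{eq:onG} give $\sqrt n|v|\le C(Z+j)$. Also
\[
|\sigma|+|k-nI|\le C(\sqrt nZ+n|v|).
\]
By \eqref{eq:tau}, $\dot{\mathcal L}(0)$ has mean zero. Hence $|\dot{\mathcal L}(0)|\le C\sqrt nZ$, while $|\ddot{\mathcal L}|\le Cn$. Taylor's formula and \eqref{eq:f} yield
\[
\log\frac1f\le nS+\mathcal L(0)+\theta\log n+C(Z+j)^2.
\]

Given $(x,y,N)$ and the head of $z$, the weight that $\QQ$ puts on $(v,\sigma)$ is at most $Cn\varphi(\Delta_1+\sigma)\,dv\,d\sigma$, with $\sigma-\Delta_2\in[0,1]$. Since $\dot\Delta\ge cn$ and $\varphi$ decays exponentially outside $\mathcal I$, the integral of $(1+j)^2$ against this weight is bounded. Off $\mathcal G$ we use $|\log f|\le CnZ$. Therefore
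\[
\int\phi\log\frac1f\,d\QQ\le\bigl(n(I+S)+\theta\log n\bigr)\E[\phi\,\Xi]+\E\bigl[\phi\,\Xi\,(\mathcal L(0)-nI)\bigr]+O(1).
\]
By (a), $\E[\phi\,\Xi]\le1+Cn^{-2}$. Since $|\mathcal L(0)-nI|\le C\sqrt nZ$, the estimate \eqref{eq:Xi} lets us replace $\Xi$ by $1$ in the second expectation at a cost of $O(1)$. What remains is $O(1)$ by Lemma \ref{lem:phi}. This proves \eqref{eq:goal} and completes the proof of Theorem \ref{thm:CS}.

\section{Proof of Theorem \ref{thm:NG}}

\subsection{An Upper Bound}

The following is a multiterminal form of the upper bound of Yu and Tan \cite{YTa}.

\begin{lem}\label{lem:UB}
Let the terminals be scalar and let $X=A+U\sim\pi$, where $A$ is a function of a possibly continuous variable $W$. Given $W$, suppose that the $U_i$ are independent and centered, with densities $p_i(\cdot|W)$. Let $\diag(\lambda_i(W))\succeq J$, and suppose that
\[
F_i=\log p_i(U_i|W)-\tfrac1m\log\pi(A)+(JA)_iU_i+\tfrac12\lambda_iU_i^2
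\]
has a finite fourth moment for each $i$. Then
\[
C_{\rm Exact}(\pi)\le\Phi:=h(\pi)+\sum_i\Bigl(\tfrac12\E\bigl[(\lambda_i-J_{ii})U_i^2\bigr]-h(U_i|W)\Bigr).
\]
\end{lem}
\begin{IEEEproof}
We have $\log(P_{X|W}/\pi)\le\sum_iF_i$ and $\sum_i\E F_i=\Phi$. Fix $\epsilon>0$ and put $f=e^{-n(\Phi+(m+1)\epsilon)}$. For $\omega=w^n$, let $\nu_\omega$ be $fP_{X|W}^{\otimes n}(\cdot|\omega)$ restricted to the product set where $\sum_tF_i^{(t)}\le n(\E F_i+\epsilon)$ for every $i$. Let $\mu=P_W^{\otimes n}/f$. Then $\nu_\omega\le e^{-n\epsilon}\pi^n$. By the fourth-moment assumption, the restriction loses mass $O(n^{-2})$. Apply the last assertion of Proposition \ref{prop:code} with $L=1$, and let $\epsilon\downarrow0$.
\end{IEEEproof}

\subsection{The Source}

Fix a large integer $b$, and then a much larger integer $k$. Divide $m=(1+13b^2)k$ terminals into groups $0,1,2$ of sizes $k$, $9b^2k$ and $4b^2k$. Quantities indexed by groups are also regarded as indexed by terminals.

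The normalized indicator vectors of the groups form an orthonormal basis of a three-dimensional space. In this basis, let $J$ act on that space by
\[
\bar J=\tfrac12(0,1,1)^{\otimes2}+\epsilon\bigl[(1,1,-1)^{\otimes2}+(1,0,0)^{\otimes2}\bigr],\qquad\epsilon=\frac3{2(b+2)},
\]
where $u^{\otimes2}=uu^{\mathsf T}$. This matrix has the eigenvalue $1$ in the direction $(0,1,1)$, and its other eigenvalues lie in $(0,4\epsilon]$.

The all-ones vector $\mathbf 1$ has coordinates $\sqrt k\,v$, where $v=(1,3b,2b)$. Put $\lambda_j=(\bar Jv)_j/v_j$ for $j=0,1,2$, so that $(J\mathbf1)_i=\lambda_i$. Then $\lambda=(\frac32,\frac56,\frac54)+O(1/b)$. Let $\mu=(0,\frac29,\frac12)$. On zero-sum vectors supported in group $j$, let $J$ act as a scalar $\kappa_j$, chosen so that
\begin{equation}\label{eq:KKT}
J_{ii}=\lambda_i-1+\mu_i\qquad\text{for all }i.
\end{equation}
Then $\kappa=(\frac12,\frac1{18},\frac34)+O(1/b+1/k)$. The matrix $J$ has three properties.
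\begin{enumerate}
\item $0\prec J\preceq I$, and the eigenvalue $1$ is simple, with eigenvector $\xi=(\sqrt{\mu_i})_i$.
\item $\diag(\lambda_i)\succeq J$. Indeed, $\lambda_j>\kappa_j$ for each group. The $3\times3$ matrix $\diag(\lambda)-\bar J$ annihilates $v$, and as $b\to\infty$ it tends to a matrix with two positive eigenvalues.
\item $\diag(\lambda_i')\succeq J$ for $\lambda'=(\kappa_0,2,2)$, because $\bar J\preceq\diag(0,1,1)+4\epsilon I$. In group $0$ we have $\lambda_i'-J_{ii}=(\kappa_0-\bar J_{00})/k\le1/k$.
\end{enumerate}
Let $\Sigma=J^{-1}$.

\subsection{The Best Gaussian Auxiliary and an Improvement}

If $\diag(\sigma_i^2)\preceq\Sigma$, then $J_{ii}\sigma_i^2\le1$. Testing against $\xi$ also gives $\sum_i\mu_i(\sigma_i^2-1)\le0$. Taking $\Omega=\mathbf1\mathbf1^{\mathsf T}$, the objective in $\Gamma_{\rm G}$ is therefore at least
\[
\frac12\log\det\Sigma-\sum_i\log\sigma_i+\frac12\sum_{i\ne j}J_{ij}\sigma_i\sigma_j+\frac12\sum_i\mu_i(\sigma_i^2-1).
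\]
On the box $0<\sigma_i\le J_{ii}^{-1/2}$, the Hessian of this function is at least $J$. By \eqref{eq:KKT}, its gradient vanishes at $\sigma=\mathbf1$, which lies in the box. Hence
\[
\Gamma_{\rm G}(\Sigma)\ge\Phi_0:=\frac12\log\det\Sigma+\frac12\sum_i(\lambda_i-J_{ii}).
\]
By property 2, $\Phi_0$ is the value of $\Phi$ in Lemma \ref{lem:UB} for $W=A\sim\mathcal N(0,\Sigma-I)$ and $U\sim\gamma$.

By property 1, $A$ has a positive continuous density on $\xi^\perp$. Since $\xi$ vanishes on group $0$, this space is a product $\R^k\times\mathcal V$, whose first factor consists of the coordinates in group $0$. The law of $A$ is therefore a mixture of two laws, one of which has weight $\delta>0$ and is uniform on the product of $[-\sqrt k,\sqrt k]^k$ and the unit ball of $\mathcal V$.

Let a new auxiliary $W$ record which component was used. In the uniform component, let it reveal only the $\mathcal V$-part of $A$; absorb the rest into $U$, and use $\lambda'$. In the other component, let it reveal all of $A$, and use $\lambda$. The $U_i$ are still conditionally independent and centered. The moment condition in Lemma \ref{lem:UB} holds, since all variables have sub-Gaussian tails and the log-densities grow at most quadratically.

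In the uniform component, each $U_i$ in group $0$ has variance $1+k/3$ and entropy at least $\frac12\log k$. By property 3, every term $(\lambda_i'-J_{ii})\E[U_i^2|W]$ is bounded by an absolute constant. Hence
\[
\Phi\le\Phi_0+\delta\Bigl(Cm-\frac k2\log k\Bigr)
\]
with an absolute constant $C$. Since $m=(1+13b^2)k$, the bracket is negative for large $k$. Lemma \ref{lem:UB} gives $C_{\rm Exact}(\pi)\le\Phi<\Phi_0\le\Gamma_{\rm G}(\Sigma)$, which proves Theorem \ref{thm:NG}.

\end{document}
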